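\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{The exact detection boundary for almost periodically correlated time series with unknown frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how weak an almost periodic component of the autocovariance function can be and still be detected when its frequency is unknown. If the coherence along one spectral line has $L^2$ norm at least $\rho$ and lies in a Sobolev ball of order $s>1/2$ and radius $R$, the minimax risk of testing stationarity is
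$\Phi(\sqrt{2\log n}-A_{s,R}\,n\rho^{2+1/(2s)})+o(1)$, with an explicit constant $A_{s,R}$. One test attains this risk for all $s$ and $R$. The series may be non-Gaussian, its spectral density is unknown, and it may have infinitely many other lines. The same procedure controls the familywise error over all frequencies and locates lines of fixed strength to within $n^{-3/2}$, up to logarithms. The results hold under cumulant conditions.
\end{abstract}

\section{Introduction}

Many signals in communications, climatology and economics have an autocovariance function that oscillates in time (see the survey \cite{GNP}). The standard model goes back to Gladyshev \cite{Gl}. A zero-mean series $\{X_t:t\in\Z\}$ is \emph{almost periodically correlated} (APC) if $B(t,\tau)=\cov(X_t,X_{t+\tau})$ is almost periodic in $t$ for each $\tau$. The spectral measure of a harmonizable APC series lives on countably many lines $\omega=\nu-\lambda$ of the bifrequency square. The series is stationary exactly when the diagonal is the only such line.

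The first question about such data is whether any other line is present, and where. Dandawat\'e and Giannakis \cite{DG} test a given frequency. Ram\'{\i}rez \emph{et al.} \cite{Ram} treat Gaussian series with a given period, and Horstmann \emph{et al.} \cite{Hor} combine tests over candidate periods. Hurd and Gerr \cite{HG} proposed to plot the sample coherence over the square and to average it along lines (see also Lund \emph{et al.} \cite{Lund}). Lenart \cite{Len} justified such plots point by point for dependent non-Gaussian series, by means of subsampling. He pointed out that a multiple testing correction is difficult, because there are more tests than observations. He also left open the choice of the bandwidth and of the subsample length, and the treatment of a non-zero mean. Lii and Rosenblatt \cite{LR} estimate unknown lines with error $O(n^{-5/4}\log^{1/4}n)$. Their series is Gaussian, it has finitely many lines, and a line must contribute a fixed amount to the variance of $X_t$. Ciblat \emph{et al.} \cite{Cib} obtain the rate $n^{-3/2}$ for the symbol rate of a linearly modulated signal. General tests of stationarity, such as \cite{DS,HL}, are not designed for this alternative. To our knowledge, even the order of the weakest detectable line was not known.

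Exact answers to questions of this kind exist in simpler models. Ermakov \cite{Erm} found the minimax risk for a Sobolev signal in Gaussian white noise (see also \cite{IS}). Ingster and Lepski \cite{IL} and Gayraud and Ingster \cite{GI} treated signals in a few of many independent Gaussian channels. Ermakov \cite{Erm2} and Butucea and Zgheib \cite{BZ} treated the spectral density of a stationary Gaussian series. We take our weights and the form of our least favorable prior from this theory. Its results do not apply here: our channels are quadratic functions of a single non-Gaussian sample, they have far more coordinates than there are observations, and their covariance depends on unknown lines and unknown fourth cumulants.

Section 2 states the assumptions. In Section 3 we construct a statistic from disjoint subsamples and show that it controls the familywise error over all frequencies, also when other lines are present. Section 4 contains the main result, Theorem \ref{main}. It gives the exact asymptotic minimax risk and shows that our test, which has no parameter to choose, attains it. That section also treats the recovery of the lines and an unknown almost periodic mean. Section 5 describes what remains open. The proofs are collected in the Appendix.

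\section{Definitions and assumptions}

Frequencies are taken modulo $2\pi$, and for a frequency $|\lambda|$ is the distance to $2\pi\Z$. We write $\|\cdot\|$ for the $\ell^2$ norm of a sequence and for the operator norm of a matrix, $\|\cdot\|_1$ for the $\ell^1$ norm, and $\|\cdot\|_F$ for the Frobenius norm. Fix $K\ge2$ and $\eta\in(0,1/2)$. Our procedures do not use these constants. The first assumption describes the lines.
\begin{itemize}
\item[(A1)] \emph{The series $\{X_t\}$ is real and zero-mean, and $B(t,\tau)=\sum_{\lambda\in\Lambda}a(\lambda,\tau)\e^{\im\lambda t}$. The set $\Lambda$ is countable, and the non-zero sequences $a_\lambda=a(\lambda,\cdot)$ satisfy $\sum_{\lambda\ne0}\|a_\lambda\|/|\lambda|\le K$.}
\end{itemize}
This is an $\ell^2$ version of condition (A3) in \cite{Len}, imposed at frequency zero only. We also need short memory and non-degeneracy.
\begin{itemize}
\item[(A2)] \emph{We have $|B(t,\tau)|\le K(1+|\tau|)^{-1-\eta}$, and $\var(\sum x_tX_t)\ge K^{-1}\|x\|^2$ for every finitely supported $x$.}
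\item[(A3)] \emph{For every $k\ge3$,}
\[
\sum_{\tau_1,\dots,\tau_{k-1}}\sup_t|\cum(X_t,X_{t+\tau_1},\dots,X_{t+\tau_{k-1}})|\le(Kk)^{Kk}.
\]
\end{itemize}
Let $\mathcal P$ be the class of laws satisfying (A1)--(A3). The higher cumulants need not be stationary or almost periodic.

\begin{remark}
Condition (A3) is trivial for Gaussian series. It holds, for some $K$, for $X_t=\sum_j\psi_j(t)e_{t-j}$ if $\sum_j\sup_t|\psi_j(t)|<\infty$ and the $e_t$ are independent with $E|e_t|^p\le(Cp)^{Cp}$ for all $p\ge1$. It also holds for every $\alpha$-mixing series with $\alpha(g)\le C\exp(-cg^{c})$ and $E|X_t|^p\le(Cp)^{Cp}$. Indeed, suppose that the largest gap between $k$ time points is $g\ge1$. The covariance inequality \cite{Dou} lets us factorize, across this gap, each moment in the formula for the cumulant. The factorized expression vanishes, so the cumulant is at most $(C'k)^{C'k}\alpha(g)^{1/2}$. There are at most $(2kg+1)^k$ such choices of lags.
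\end{remark}

The spectral density on the line $\lambda$ is $g_\lambda(\nu)=(2\pi)^{-1}\sum_\tau a(\lambda,\tau)\e^{-\im\nu\tau}$. Averaging (A2) over time shifts gives $2\pi g_0\ge1/K$. The coherence along the line is
\[
\gamma_\lambda(\nu)=\frac{g_\lambda(\nu)}{\sqrt{g_0(\nu)g_0(\nu-\lambda)}}=\sum_{\tau\in\Z}c_\lambda(\tau)\e^{-\im\nu\tau}.
\]
Its modulus is the magnitude of coherence studied in \cite{HG,Len}. We call its root mean square $\|c_\lambda\|$ the \emph{strength} of the line. This is comparable to $\|a_\lambda\|$. Smoothness is measured by the Sobolev balls
\[
W(s,R)=\Bigl\{c:\sum_{\tau\in\Z}|\tau|^{2s}|c(\tau)|^2\le R^2\Bigr\}.
\]
The range $s>1/2$ is the one in which these balls consist of continuous coherences.

A sample $X_1,\dots,X_n$ cannot separate lines that are much closer than $1/n$, and such lines may cancel on the observed window. We therefore fix a resolution, which is $1/n$ up to a logarithmic factor. Put $\ell=\lceil\log n\rceil$ and $d_n=\ell^6/n$.

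\begin{definition}
A frequency $\lambda$ is \emph{empty} if
$\mathfrak m(\lambda):=\sum_{|\lambda'-\lambda|\le d_n}\|a_{\lambda'}\|\le n^{-1/2}$.
A line $\lambda\in\Lambda\cap(0,\pi]$ is \emph{resolved} if
$\sum_{0<|\lambda'-\lambda|\le3d_n}\|a_{\lambda'}\|\le n^{-1/2}$.
\end{definition}

A frequency that is not empty lies within $d_n$ of $\Lambda$. For a fixed series, the line $\lambda$ is resolved for all large $n$ if $\sum_{\lambda'\ne\lambda}\|a_{\lambda'}\|/|\lambda'-\lambda|<\infty$. This always holds if $\Lambda$ is finite, and it allows $\Lambda$ to be dense.

\section{A simultaneous test for all frequencies}

Throughout, $n$ is large. Put
\[
m=\ell^3,\quad M=\binom m2,\quad b=\lfloor n/m\rfloor,\quad q=\lfloor b/\ell^2\rfloor,\quad J=\lfloor n^{1/4}\rfloor .
\]

We first whiten the data. Let $\hat a(\tau)$ be the average of $X_tX_{t+|\tau|}$ over $n/4<t\le3n/4$, and let $\hat f(\nu)=\sum_{|\tau|\le J}\hat a(\tau)\e^{-\im\nu\tau}$. For $|r|\le J$ let $\hat h_r$ be the Fourier coefficients of $\hat f^{-1/2}$, and put $\hat h_r=0$ otherwise. (If $\hat f$ is not everywhere positive, use the identity filter.) Set $\hat Y_t=\sum_r\hat h_rX_{t-r}$.

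Next we cut the sample into $m$ tapered subsamples of length $b$. Let $\varphi$ be the indicator of $[\ell q,b-2\ell q]\cap\Z$, convolved $\ell$ times with the uniform law on $\{1,\dots,q\}$. Put $\varphi_j(t)=\varphi(t-(j-1)b)$, $N=\sum_t\varphi(t)^2$ and
\[
\xi_j(\tau)=N^{-1/2}\sum_t\varphi_j(t)\hat Y_t\hat Y_{t+\tau}\e^{-\im\lambda t},\qquad j=1,\dots,m,\quad\tau\ge0.
\]
At a resolved line, $b^{-1/2}\xi_j$ estimates $c_\lambda$ from the $j$th subsample.

We then ask whether these $m$ estimates point in a common direction. Let $\mathcal W$ be the family of weights $w_\tau=(1-(\tau/L)^{2s})_+$, $\tau\ge0$, with
\[
s,\ \log L\in\ell^{-1}\Z,\qquad 1/2\le s\le\ell,\qquad \e^{\sqrt\ell}\le L\le n^{2/3}\e^{-\sqrt\ell}.
\]
It has $O(\ell^4)$ members, and $\|w\|^2\asymp L$. Put $v_0=1/2$, $v_\tau=w_\tau$ for $\tau\ge1$, and
\[
\langle x,y\rangle=\frac{\sqrt2}{\|w\|}\Re\sum_{\tau\ge0}v_\tau x(\tau)\overline{y(\tau)},\qquad H_{jk}=\langle\xi_j,\xi_k\rangle .
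\]
Our statistics, which depend on $(\lambda,w)$, are
\[
U=M^{-1/2}\sum_{j<k}H_{jk},\qquad V=M^{-1}\sum_{j<k}H_{jk}^2,\qquad T=U/\sqrt V,
\]
with $0/0=0$. Dropping the terms $j=k$ is a device from high-dimensional mean testing \cite{CQ}, and studentizing over subsamples is in the spirit of \cite{IM}. Here the first device removes an unknown centering and the second an unknown scale.

Let $\mathcal G$ be the set of multiples of $\pi/(n\ell)$ in $(d_n,\pi]$. Use the threshold $t(\lambda)=(2\log n+14\log\ell)^{1/2}$ for $\lambda<\pi$. At $\pi$, where a line coincides with its conjugate, use $t(\pi)=\ell^{1/4}$. The estimated support is
\[
\hat\Lambda_n=\Bigl\{\lambda\in\mathcal G:\max_{w\in\mathcal W}T(\lambda,w)>t(\lambda)\Bigr\}.
\]
The test $\psi_n$ rejects stationarity if $\hat\Lambda_n\ne\emptyset$. It also rejects if $V(\lambda,w)>1+1/\ell$ for some $w\in\mathcal W$ and some $\lambda\in\mathcal G$ with $\lambda\le\pi-d_n$. This second rule catches series in which other lines inflate the variance and so hide a weak line. Let $\mathcal H_0\subset\mathcal P$ consist of the second-order stationary laws.

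\begin{theorem}\label{level}
We have
\[
\sup_{P\in\mathcal P}P(\hat\Lambda_n\text{ contains an empty frequency})=O(1/\log n)
\]
and $\sup_{P\in\mathcal H_0}E_P\psi_n=O(1/\log n)$.
\end{theorem}

\section{Minimax risk and recovery of the lines}

Let $\mathcal H_1(\rho)$ be the set of laws in $\mathcal P$ having at least one resolved line $\lambda$ with $c_\lambda\in W(s,R)$ and $\|c_\lambda\|\ge\rho$. Nothing further is assumed about the other lines. The risk of a possibly randomized test $\psi$ is
\[
\mathcal R_n(\psi,\rho)=\sup_{P\in\mathcal H_0}E_P\psi+\sup_{P\in\mathcal H_1(\rho)}E_P(1-\psi),
\]
where a supremum over the empty set is zero. Let $\Phi$ be the standard normal distribution function, and put
\[
u_n(\rho)=A_{s,R}\,n\rho^{2+1/(2s)},\qquad
A_{s,R}=\Bigl(\frac{2s+1}{2(4s+1)}\Bigr)^{1/2}\bigl((4s+1)R^2\bigr)^{-1/(4s)}.
\]

\begin{theorem}\label{main}
Let $s>1/2$, $R>0$ and $\eta<s-1/2$. Then, uniformly in $\rho>0$,
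\[
\inf_\psi\mathcal R_n(\psi,\rho)=\Phi\bigl(\sqrt{2\log n}-u_n(\rho)\bigr)+o(1)=\mathcal R_n(\psi_n,\rho)+o(1).
\]
\end{theorem}

\begin{corollary}
Under the same conditions, put
\[
\rho_n^*=\Bigl(\frac{\sqrt{2\log n}}{A_{s,R}\,n}\Bigr)^{2s/(4s+1)} .
\]
If $\liminf\rho_n/\rho_n^*>1$, then $\mathcal R_n(\psi_n,\rho_n)\to0$. If $\limsup\rho_n/\rho_n^*<1$, then $\inf_\psi\mathcal R_n(\psi,\rho_n)\to1$.
\end{corollary}

The lower bound already holds for testing standard Gaussian white noise against Gaussian series with one conjugate pair of lines, with $s$ and $R$ known. So the asymptotic minimax risk does not increase when the distribution, the spectral density, the other lines and the smoothness are all unknown. The condition $\eta<s-1/2$ serves only to place the least favorable series in $\mathcal P$.

\begin{remark}
Pointwise methods see much less. The lag window estimator of \cite{Len} with bandwidth $L_n$ has standard deviation of order $(L_n/n)^{1/2}$. Take $\rho=n^{-a}$ with $s/(2s+1)<a<2s/(4s+1)$, and $\tau_n=\lceil n^{1/(2s+1)}\rceil$. Perturb Gaussian white noise by a line of strength $\rho$ at $\pi/2$. If $L_n\ge\tau_n$, put the line at lags $\pm1$. Otherwise spread it evenly over $\tau_n\le|\tau|\le2\tau_n$. In both cases the mean of the estimator moves by $o((L_n/n)^{1/2})$ at every point of the square, while $\psi_n$ rejects with probability tending to one.
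\end{remark}

We turn to the positions of the lines. Fix $w^0\in\mathcal W$ with the smallest $L$. The \emph{refinement} of $\tilde\lambda\in\hat\Lambda_n$ is any maximizer of $U(\cdot,w^0)$ on $[\tilde\lambda-d_n,\tilde\lambda+d_n]$.

\begin{theorem}\label{recover}
Let $s>1/2$ and $R,\rho_0>0$. There is a constant $C$ such that, uniformly over $\mathcal P$, the following hold with probability $1-O(1/n)$.
\begin{itemize}
\item[(i)] Every resolved line with $c_\lambda\in W(s,R)$ and $\|c_\lambda\|\ge C\rho_n^*$ lies within $\pi/(n\ell)$ of $\hat\Lambda_n$.
\item[(ii)] So does every resolved line with $\|c_\lambda\|\ge\rho_0$. For such a line, the refinement $\hat\lambda$ of any $\tilde\lambda\in\hat\Lambda_n$ with $|\tilde\lambda-\lambda|\le d_n$ satisfies $|\hat\lambda-\lambda|\le n^{-3/2}\log^Cn$.
\end{itemize}
\end{theorem}

Under the conditions of Theorem \ref{main}, no procedure with vanishing familywise error can improve the order $\rho_n^*$ in (i).

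Finally, suppose that we observe $X_t+\mu(t)$, where the real mean $\mu(t)=\sum_{k\le K}\mu_k\e^{\im\omega_kt}$ has unknown frequencies and $|\mu_k|\le K$. (For spectral density estimation with such a mean, see \cite{DL}.) Let $q'=\lfloor q/2\rfloor$. Let $\chi$ be the indicator of $[0,n-\ell q']\cap\Z$, convolved $\ell$ times with the uniform law on $\{1,\dots,q'\}$. Compute $\sum_{t=1}^n\chi(t)(X_t+\mu(t))\e^{-\im\nu t}$ at the frequencies $\nu=2\pi k/n$, replace by zero all values of modulus above $\ell\sqrt n$, and invert the transform. Call the result $\check X$.

\begin{theorem}\label{mean}
If the procedures are applied to $\check X$, then Theorems \ref{level}, \ref{main} and \ref{recover} hold uniformly over all such means.
\end{theorem}

\section{Conclusions and open problems}

We have found the exact asymptotic risk of detecting almost periodic correlation at an unknown frequency. A single test attains it, and the same statistics identify the lines with familywise error control.

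The results have two limitations. First, (A3) requires all moments, whereas the pointwise theory in \cite{Len} needs slightly more than six. We do not know the boundary for heavy-tailed series. Second, the powers of $\log n$ in the construction were chosen for the proofs, and they are too large for ordinary sample sizes. A practical version will need fewer subsamples and a finite-sample calibration. The sharp constant in Theorem \ref{recover}(i) is also open, and so is the boundary for alternatives made of many lines that are each too weak to be detected.

\appendix
\section{Appendix}

The constants $c,C>0$ may change from line to line. They depend only on $K,\eta$ and on the fixed parameters of the statement being proved. We write $x\preceq y$ if $|x|\le\ell^Cy$. The symbol $\eps$ denotes a positive quantity that is $O(\e^{-c\sqrt\ell})$. Thus $\ell^C\eps$ and $n^{-c}$ are again of this type. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-D})$ for every $D$, uniformly over $\mathcal P$ and over all indices. Polynomially many such events hold simultaneously w.o.p.

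We use three elementary facts. First,
\begin{equation}\label{crude}
|\cum_k(Z)|\le(Ck)^{Ck}\text{ for all }k\ge1\quad\Longrightarrow\quad Z\preceq1\text{ w.o.p.}
\end{equation}
This follows from Markov's inequality for the moment of order $2\ell^2$. Second, if $0\le\alpha I\le\Sigma\le\beta I$ and $D$ is real symmetric, then
\begin{equation}\label{sandwich}
\alpha^2\tr D^2\le\tr(D\Sigma D\Sigma)\le\beta^2\tr D^2 .
\end{equation}
Recall that $2\tr(D\Sigma D\Sigma)$ is the variance of $Y^{\mathrm T}DY$ for $Y\sim\mathcal N(0,\Sigma)$.

Third, $0\le\varphi\le1$, the total variation of $\varphi$ is at most $2$, and both $\sum\varphi$ and $N$ equal $b(1+O(1/\ell))$. The supports of the $\varphi_j$ are at distance at least $2\ell q\asymp n/\ell^4$ from each other. The Fourier transform of the uniform law on $\{1,\dots,q\}$ is at most $\pi/(q|x|)\le2\pi/\ell$ in modulus for $|x|\ge d_n$. Hence $\hat\varphi_j(x)=\sum_t\varphi_j(t)\e^{\im xt}$ satisfies
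\begin{equation}\label{leak}
|\hat\varphi_j(x)|+|\hat\varphi_j'(x)|\le n^{-2}\qquad\text{for }|x|\ge d_n .
\end{equation}

The first lemma is a simple form of the cumulant method for large deviations \cite{SS}.

\begin{lemma}\label{cumlem}
Let $EZ=0$, $\var Z=\sigma^2\le C$ and $|\cum_k(Z)|\le(k^C\eps)^k$ for $k\ge3$. Put $\tilde\sigma^2=\sigma^2+\ell^{-7}$. Then:
\begin{itemize}
\item[(i)] $EZ^{2p}\le C\sqrt p\,(2p-1)!!\,\tilde\sigma^{2p}$ for integers $1\le p\le\ell^7$;
\item[(ii)] $P(|Z|>x\tilde\sigma)\le Cx\e^{-x^2/2}$ for $2\le x\le\ell$;
\item[(iii)] $|E\e^{\im xZ}|\le2\e^{-\sigma^2x^2/2}+\e^{-\ell^7}$ for $|x|\le\ell^7$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $k_0=2\ell^{21}$ and $F(z)=\exp\sum_{k=2}^{k_0}\cum_k(Z)z^k/k!$. For $|z|\le k_0$, the terms with $k\ge3$ add up to $O(\eps)$, so $|F(z)|\le2|\e^{\sigma^2z^2/2}|$. The Taylor coefficients $F_k$ equal $EZ^k/k!$ for $k\le k_0$. By Cauchy's inequality, $|F_k|\le2\e^{\sigma^2r^2/2}r^{-k}$ for $r\le k_0$. The choice $r^2=2p/\tilde\sigma^2$ and Stirling's formula give (i). Markov's inequality with $p=\lfloor x^2/2\rfloor$ gives (ii).

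For (iii) take $r=\e\ell^7$, so that $|F_kx^k|\le2\exp(C\ell^{14}-k)$. Since $k_0$ is even, both $E\e^{\im xZ}$ and $F(\im x)$ differ from $\sum_{k<k_0}F_k(\im x)^k$ by at most $\sum_{k\ge k_0}|F_kx^k|\le\e^{-\ell^7}/2$.
\end{proof}

A \emph{lag array} is a family
\[
z_\tau=n^{-1/2}\sum_{t=1}^np(t,\tau)\bigl(X_{t-r}X_{t+\tau-r'}-EX_{t-r}X_{t+\tau-r'}\bigr),\qquad0\le\tau\le L,
\]
with integers $r,r'$ and non-random real coefficients $|p(t,\tau)|\le1$. A \emph{lag product} is a variable $Q=L^{-1/2}\sum_\tau z_\tau z'_\tau$ built from two lag arrays. Put
\[
\delta=\max(L^{-1/2},L^{1/2}n^{-1/3}).
\]
In the range of $L$ allowed in $\mathcal W$, which is the only range we consider, $\delta\le\eps$.

\begin{lemma}\label{diagram}
The following hold for arbitrary lag arrays and lag products, and for $k\ge2$.
\begin{itemize}
\item[(i)] $|\cum(z^1_{\tau_1},\dots,z^k_{\tau_k})|\le(Ck)^{Ck}n^{1-k/2}$, and $\sum_{\tau'}|\cov(z_\tau,z'_{\tau'})|\le C$.
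\item[(ii)] For non-random $x$, we have $\sum_\tau x_\tau z_\tau\preceq(\delta\sqrt L)^{1/2}\|x\|$ w.o.p.
\item[(iii)] $|\cum(Q_1,\dots,Q_k)|\le(Ck)^{Ck}\delta^{k-2}$. Moreover, $\cov(Q_1,Q_2)$ differs by $O(\delta^2)$ from its value for jointly Gaussian arrays with the same covariances.
\end{itemize}
\end{lemma}

\begin{proof}
We use the product theorem (\cite{Bri}, Theorem 2.3.2). It states that the joint cumulant of the row products of a $k\times2$ table is the sum, over all partitions of the table that connect the rows, of the products of the cumulants of the parts. There are at most $(2k)^{2k}$ partitions. Parts of size one do not contribute, since our entries are centered.

(i) Apply the theorem to the table of $X$'s. Fix the lags and a partition. By connectedness, $t_1$ and the time differences within the parts determine $t_1,\dots,t_k$. Summing over these with (A2) and (A3) gives the first bound. If $k=2$, then $t_1$, $\tau$ and these differences also determine $\tau'$. This gives the second bound.

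(ii) By (i), the variance is at most $C\|x\|^2$. For $k\ge3$ we have $n^{1-k/2}\le n^{-k/6}$, so the $k$th cumulant is at most $(Ck)^{Ck}(n^{-1/6}L^{1/2}\|x\|)^k$. Since $\max(1,n^{-1/6}L^{1/2})=(\delta\sqrt L)^{1/2}$, the claim follows from (\ref{crude}).

(iii) Apply the theorem to the table of $z$'s, whose $i$th row has lag $\tau_i$. Regard the parts of size two as edges of a multigraph on the $k$ rows. Let there be $e$ edges. All degrees are at most two. If the graph has a cycle, connectedness forces this cycle to contain every row and every entry. By the covariance bound in (i), the sum over the lags is then at most $C^kL$. The contribution is at most $C^kL^{1-k/2}\le C^k\delta^{k-2}$.

Otherwise the graph consists of $k-e$ paths, counting isolated vertices. The sum over the lags of the product of the covariances is at most $C^kL^{k-e}$. The larger parts contain $2(k-e)$ entries. By (i), their product is at most $(Ck)^{Ck}n^{-(k-e)/3}$, whatever the lags. The contribution is therefore at most
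\[
(Ck)^{Ck}L^{-k/2}L^{k-e}n^{-(k-e)/3}=(Ck)^{Ck}L^{-e/2}(L^{1/2}n^{-1/3})^{k-e}\le(Ck)^{Ck}\delta^k .
\]
For $k=2$, the cycles are exactly the terms that are present in the Gaussian case.
\end{proof}

Let $f=2\pi g_0$. Let $h=(h_r)$ be the Fourier coefficients of $f^{-1/2}$, which are real and even, and put $h^\circ_r=h_r\mathbf 1\{|r|\le J\}$. For any summable real filter $g$, the series $g*X$ is APC with coefficients
\begin{equation}\label{ag}
a^g_\lambda(\tau)=\sum_{r,r'}g_rg_{r'}\e^{-\im\lambda r}a(\lambda,\tau+r-r').
\end{equation}
Taking Fourier transforms shows that $a^h_\lambda=c_\lambda$. The symmetry of covariances then gives $|c_\lambda(-\tau)|=|c_\lambda(\tau)|$.

\begin{lemma}\label{filter}
We have $\|h\|_1\le C$, $\|h-h^\circ\|_1\le n^{-c}$ and, w.o.p., $\|\hat h-h^\circ\|_1\le n^{-c}$. The covariance operator of $h^\circ*X$ lies between $cI$ and $CI$, and under $\mathcal H_0$ between $(1-n^{-c})I$ and $(1+n^{-c})I$. Every $c_\lambda$ belongs to $W((1+\eta)/2,C)$.
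\end{lemma}

\begin{proof}
By (A2) and Parseval's identity, $\int|f(\nu+x)-f(\nu)|^2\,d\nu\le C|x|^{1+2\eta}$. The same bound holds for $f^{-1/2}$, because $f\ge1/K$. Taking $x=2^{-k}$ gives
\begin{equation}\label{dyadic}
\sum_{2^k\le|r|<2^{k+1}}h_r^2\le C2^{-k(1+2\eta)}.
\end{equation}
The Cauchy--Schwarz inequality yields $\|h\|_1\le C$ and $\|h-h^\circ\|_1\le CJ^{-\eta}$.

By (A1), the bias of $\hat a(\tau)$ for $a(0,\tau)$ is $O(1/n)$. By Lemma \ref{diagram}(i) and (\ref{crude}), $\hat a(\tau)-a(0,\tau)\preceq n^{-1/2}$ for all $|\tau|\le J$ w.o.p. On this event $\hat f-f\to0$ uniformly, and
\[
\|\hat h-h^\circ\|_1\le CJ^{1/2}\|\hat f-f\|_{L^2}\preceq Jn^{-1/2}+J^{-\eta}.
\]
The transfer function of $h^\circ$ is $f^{-1/2}+O(n^{-c})$. With (A2), this gives the bounds on the covariance operator. Finally, by (A2) and (\ref{dyadic}), $g_\lambda$ and $f^{-1/2}$ are bounded in the Sobolev space of order $(1+\eta)/2$. This space is an algebra, since its order exceeds $1/2$.
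\end{proof}

Fix $(\lambda,w)\in\mathcal G\times\mathcal W$, and restrict all sequences to $0\le\tau\le L$. Define $\xi_j^{rr'}$ as $\xi_j$, with $X_{t-r}X_{t+\tau-r'}$ in place of $\hat Y_t\hat Y_{t+\tau}$. Let $\bar\xi_j^{rr'}$ be its mean, and put $\zeta_j^{rr'}=\xi_j^{rr'}-\bar\xi_j^{rr'}$. For a filter $g$ write $\bar\xi_j[g]=\sum g_rg_{r'}\bar\xi_j^{rr'}$, and define $\zeta_j[g]$ in the same way. Then
\begin{equation}\label{meanxi}
\xi_j=\bar\xi_j[\hat h]+\zeta_j[\hat h],\qquad\bar\xi_j[g]=N^{-1/2}\sum_{\lambda'\in\Lambda}\hat\varphi_j(\lambda'-\lambda)\,a^g_{\lambda'} .
\end{equation}
The real and imaginary parts of $\zeta_j^{rr'}$ are lag arrays multiplied by $(n/N)^{1/2}\preceq1$. For $j<k$ put
\[
G_{jk}=\langle\zeta_j[h^\circ],\zeta_k[h^\circ]\rangle-E\langle\zeta_j[h^\circ],\zeta_k[h^\circ]\rangle .
\]
Write $G=(G_{jk})\in\mathbb R^M$ and $Z=M^{-1/2}\sum_{j<k}G_{jk}$.

The covariance of a real coordinate of $\zeta_j^{r_1r_2}$ at lag $\tau$ with one of $\zeta_k^{r_3r_4}$ at lag $\tau'$ has two parts. The Gaussian part is made of products of two autocovariances, and the other part is made of fourth cumulants. For $|r_i|\le J$,
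\begin{equation}\label{parts}
\sum_{\tau,\tau'}|\text{fourth cumulant part}|\le C,\qquad\text{Gaussian part}\preceq n^{-1}\ \text{ if }j\ne k.
\end{equation}
The first bound is (A3). In the second, both autocovariances join the subsamples $j$ and $k$, so by (A2) this part is at most $C\sum_{i\ge\ell q}i^{-2}$.

\begin{lemma}\label{decomp}
Let $\vartheta=n^{1/2}L^{-1/4}\mathfrak m(\lambda)$. Then w.o.p., for all $\lambda\in\mathcal G$, $w\in\mathcal W$ and $j<k$,
\[
\bigl|H_{jk}-\langle\bar\xi_j[\hat h],\bar\xi_k[\hat h]\rangle-G_{jk}\bigr|\le\eps(1+\vartheta).
\]
\end{lemma}

\begin{proof}
By (A1) and (A2), $\sum_{\lambda'}\|a_{\lambda'}\|\le C$. So (\ref{leak}) gives
\begin{equation}\label{meansize}
\|\bar\xi_j^{rr'}\|\le C\sqrt b\,\mathfrak m(\lambda)+n^{-1}\le CL^{1/4}(1+\vartheta).
\end{equation}
By Lemma \ref{diagram}(ii), w.o.p. every mixed term satisfies
\[
\langle\bar\xi_j^{r_1r_2},\zeta_k^{r_3r_4}\rangle\preceq L^{-1/2}(\delta\sqrt L)^{1/2}L^{1/4}(1+\vartheta)=\delta^{1/2}(1+\vartheta).
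\]
By (\ref{parts}), $E\langle\zeta_j^{r_1r_2},\zeta_k^{r_3r_4}\rangle\preceq L^{-1/2}$ for $j\ne k$. By Lemma \ref{diagram}(iii) and (\ref{crude}), w.o.p. all these inner products are $\preceq1$.

The bounds hold simultaneously for all $|r_i|\le J$, so we may sum them against the random coefficients $\hat h_{r_1}\hat h_{r_2}\hat h_{r_3}\hat h_{r_4}$. By Lemma \ref{filter}, these coefficients have bounded $\ell^1$ norm. Replacing $\hat h$ by $h^\circ$ changes them by $O(n^{-c})$ in that norm.
\end{proof}

\begin{lemma}\label{noise}
There is a non-random $\sigma=\sigma(\lambda,w,P)\in[c,C]$ with the following properties.
\begin{itemize}
\item[(i)] $Z/\sigma$ converges in law to $\mathcal N(0,1)$, uniformly in $(\lambda,w,P)$, and $P(|Z|>\sigma x)\le Cx\e^{-x^2/2}$ for $3\le x\le\ell$.
\item[(ii)] W.o.p., $|M^{-1}\|G\|^2-\sigma^2|\le\sigma^2/(2\ell)$.
\item[(iii)] If $P\in\mathcal H_0$ and $\lambda\le\pi-d_n$, then $\sigma^2=1+O(\ell^{-2})$.
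\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: covariances.} Let $x_j$ be the real vector formed by the real and imaginary parts of $(\sqrt2v_\tau/\|w\|)^{1/2}\zeta_j[h^\circ](\tau)$. Then $G_{jk}$ is the centered version of $x_j^{\mathrm T}x_k$. Let $C_{jk}=\cov(x_j,x_k)$, and let $C_j$ be the Gaussian part of $C_{jj}$. By (\ref{parts}),
\[
\|C_{jk}-\mathbf 1\{j=k\}C_j\|_F\preceq L^{-1/2}.
\]
Let $C_j^0$ be the value of $C_j$ when $h^\circ*X$ is replaced by standard Gaussian white noise. This matrix is block diagonal in $\tau$, with blocks
\[
\frac{\sqrt2w_\tau}{\|w\|N}\sum_t\varphi_j(t)^2e_te_t^{\mathrm T},\qquad e_t=(\cos\lambda t,-\sin\lambda t)^{\mathrm T}.
\]
(At $\tau=0$, the weight $v_0=1/2$ offsets the doubled variance.) Hence, for all $j,k$,
\[
\tr(C_j^0C_k^0)=1+\Re(p_j\bar p_k),\qquad p_j=N^{-1}\sum_t\varphi_j(t)^2\e^{2\im\lambda t}.
\]
These numbers lie in $[0,2]$. Since $|\sum p_j|^2\ge0$, their average over $j<k$ is at least $1-1/(m-1)$. If $d_n<\lambda\le\pi-d_n$, summation by parts gives $|p_j|\le C/(bd_n)=O(\ell^{-3})$.

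Every linear function of $x_j$ is a centered quadratic form in $h^\circ*X$. Let $\alpha I$ and $\beta I$ be the bounds on the covariance operator from Lemma \ref{filter}. By (\ref{sandwich}), $\alpha^2C_j^0\le C_j\le\beta^2C_j^0$, and so
\[
\alpha^4\tr(C_j^0C_k^0)\le\tr(C_jC_k)\le\beta^4\tr(C_j^0C_k^0).
\]
In particular $\|C_j\|_F\le C$. By Lemma \ref{diagram}(iii),
\[
\cov(G_{jk},G_{j'k'})=\tr(C_{jj'}C_{kk'}^{\mathrm T})+\tr(C_{jk'}C_{kj'}^{\mathrm T})+O(\eps).
\]
Since $M\preceq1$, the covariance matrix $\Gamma$ of $G$ is within $\eps$ in norm of the diagonal matrix with entries $\tr(C_jC_k)$. Put $\sigma^2=M^{-1}\tr\Gamma$. Then $c\le\sigma\le C$, $\|\Gamma\|\le C$, $\var Z=\sigma^2+O(\eps)$, and (iii) holds.

\emph{Step 2: projections.} For a unit vector $x\in\mathbb R^M$, the variable $x^{\mathrm T}G$ is a linear combination of centered lag products whose coefficients have $\ell^1$ norm $\preceq1$. For $k\ge3$ we have $\delta^{k-2}\le\delta^{k/3}$. By Lemma \ref{diagram}(iii), Lemma \ref{cumlem} therefore applies to $x^{\mathrm T}G$, uniformly in $x$. In particular, all its cumulants of order three or more tend to zero. This proves (i).

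\emph{Step 3: the norm.} Let $g\sim\mathcal N(0,I_M)$ be independent of $G$, and let $p=\ell^3$. By Lemma \ref{cumlem}(i), applied conditionally on $g$,
\[
E\|G\|^{2p}=\frac{E(g^{\mathrm T}G)^{2p}}{(2p-1)!!}\le C\sqrt p\,E\bigl(g^{\mathrm T}(\Gamma+\ell^{-7}I)g\bigr)^p\le C\sqrt p\,\bigl(M\sigma^2+C\sqrt{pM}\bigr)^p .
\]
The last step is Bernstein's moment inequality for a weighted sum of $\chi_1^2$ variables. Since $\sqrt{p/M}=O(\ell^{-3/2})$, Markov's inequality gives
\[
P\bigl(\|G\|^2>M\sigma^2(1+1/(2\ell))\bigr)\le\e^{-c\ell^2}.
\]
For the lower tail let $\theta=\ell^{-2}$. We have $P(\|g\|>\ell^8)\le\e^{-\ell^7}$, so Lemma \ref{cumlem}(iii) gives
\[
E\e^{-\theta\|G\|^2/2}=E\e^{\im\sqrt\theta g^{\mathrm T}G}\le2\det(I+\theta\Gamma)^{-1/2}+2\e^{-\ell^7}\le4\e^{-\theta M\sigma^2/2+C\theta^2M}.
\]
Hence $P(\|G\|^2<M\sigma^2(1-1/(2\ell)))\le4\exp(-c\ell^3+C\ell^2)$. This proves (ii).
\end{proof}

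The next lemma uses the integrals
\begin{equation}\label{ints}
\begin{gathered}
\int_0^1(1-y^{2s})\,dy=\frac{2s}{2s+1},\qquad\int_0^1y^{2s}(1-y^{2s})\,dy=\frac{2s}{(2s+1)(4s+1)},\\
\int_0^1(1-y^{2s})^2\,dy=\frac{8s^2}{(2s+1)(4s+1)}.
\end{gathered}
\end{equation}
Given $s>1/2$, $R>0$ and a fixed real $x$, define $\rho$ and $L_\rho$ by
\begin{equation}\label{rho}
u_n(\rho)=\sqrt{2\log n}+x,\qquad L_\rho=\bigl((4s+1)R^2/\rho^2\bigr)^{1/(2s)}.
\end{equation}
Then $L_\rho\asymp(n/\sqrt\ell)^{2/(4s+1)}$, $\rho\asymp L_\rho^{-s}$, $\rho\ge n^{c-1/2}$, and
\begin{equation}\label{uform}
u_n(\rho)=n\rho^2\Bigl(\frac{2s+1}{2(4s+1)L_\rho}\Bigr)^{1/2}.
\end{equation}

\begin{lemma}\label{signal}
Let $\rho$ be given by (\ref{rho}). There is $w\in\mathcal W$ such that, w.o.p., the following holds for all resolved lines with $c_\lambda\in W(s,R)$ and $\|c_\lambda\|\ge\rho$. At the point $\tilde\lambda\in\mathcal G$ nearest to $\lambda$,
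\[
U=S(1+O(1/\ell))+Z,\qquad\sqrt V=\sigma+O(1/\ell+S/m),
\]
where $S$ is non-random and $S\ge(1-C/\ell)u_n(\rho)\|c_\lambda\|^2/\rho^2$. Moreover, $|\tilde\lambda-\lambda|\le\pi/(n\ell)$, and either $\tilde\lambda=\lambda=\pi$ or $\tilde\lambda\le\pi-d_n$.
\end{lemma}

\begin{proof}
Both $\|a_0\|$ and $\|a_{-\lambda}\|=\|a_\lambda\|$ exceed $n^{-1/2}$. As $\lambda$ is resolved, we get $\lambda>3d_n$, and either $\lambda=\pi$ or $2(\pi-\lambda)>3d_n$. This proves the last sentence.

Let $w^*$ be the weight with parameters $(s,L_\rho)$. Since $0<2/(4s+1)<2/3$, rounding these parameters gives $w\in\mathcal W$ with $L=L_\rho(1+O(1/\ell))$ and $\sup_\tau|w_\tau-w_\tau^*|=O(1/\ell)$. Put
\[
S=\frac{n}{\sqrt2}\langle c_\lambda,c_\lambda\rangle=\frac n{2\|w\|}\sum_{\tau\in\Z}w_{|\tau|}|c_\lambda(\tau)|^2 .
\]
The Sobolev condition gives
\[
\sum_{\tau\in\Z}w^*_{|\tau|}|c_\lambda(\tau)|^2\ge\|c_\lambda\|^2-R^2L_\rho^{-2s}\ge\frac{4s}{4s+1}\|c_\lambda\|^2 .
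\]
With (\ref{ints}) and (\ref{uform}), this proves the lower bound on $S$. It also shows that $S\asymp n\|c_\lambda\|^2/\sqrt L$, and hence $\vartheta^2\le CS$ at $\tilde\lambda$.

Now use (\ref{meanxi}) at $\tilde\lambda$. We have $\hat\varphi_j(\lambda-\tilde\lambda)=b(1+O(1/\ell))$. By (\ref{ag}) and Lemma \ref{filter}, $\|a_\lambda^{\hat h}-c_\lambda\|\le n^{-c}\|c_\lambda\|$. By (\ref{leak}) and resolution, the other lines contribute $O(\sqrt{b/n})$ in norm. Therefore
\[
\|\bar\xi_j[\hat h]-\sqrt b\,c_\lambda\|\le C\sqrt b\,\|c_\lambda\|/\ell .
\]
Since $b\sqrt{2M}=n(1+O(1/\ell))$, Lemma \ref{decomp} gives $H_{jk}=M^{-1/2}S(1+O(1/\ell))+G_{jk}$. Summing gives the formula for $U$. The triangle inequality and Lemma \ref{noise}(ii) give the one for $\sqrt V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{level}]
At an empty frequency $\vartheta\le1$, and (\ref{meansize}) gives $|\langle\bar\xi_j[\hat h],\bar\xi_k[\hat h]\rangle|\le\eps$. By Lemmas \ref{decomp} and \ref{noise}, w.o.p. we have
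\[
U=Z+O(\eps),\qquad|V-\sigma^2|\le\sigma^2/(2\ell)+\eps
\]
at all empty $\lambda\in\mathcal G$ and for all $w$. On this event, $T>t(\lambda)$ implies $Z/\sigma>t(\lambda)-C\ell^{-1/2}$. For $\lambda<\pi$ this has probability $O(n^{-1}\ell^{-13/2})$, and there are $O(n\ell^5)$ pairs $(\lambda,w)$. For $\lambda=\pi$ the total probability is $O(\ell^5\e^{-\sqrt\ell/2})$. This proves the first claim.

Under $\mathcal H_0$ every point of $\mathcal G$ is empty. Also, by Lemma \ref{noise}(iii), w.o.p. $V\le1+1/\ell$ whenever $\lambda\le\pi-d_n$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both risks are non-increasing in $\rho$ and lie in $[0,1+o(1)]$, and $\Phi$ is a continuous distribution function. It is therefore enough to fix $x$, take $\rho$ from (\ref{rho}), and prove that
\[
\limsup\mathcal R_n(\psi_n,\rho)\le\Phi(-x)\le\liminf\inf_\psi\mathcal R_n(\psi,\rho).
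\]

\emph{Step 1: the upper bound.} The error of the first kind tends to zero by Theorem \ref{level}. Let $P\in\mathcal H_1(\rho)$, and apply Lemma \ref{signal}. By Lemma \ref{noise}(i), with probability $1-O(1/n)$ we have $|Z|\le3\sigma\sqrt\ell$ at all points of $\mathcal G\times\mathcal W$. On this event, for a sufficiently large constant $C_1$,
\begin{equation}\label{big}
S\ge C_1\sqrt\ell\quad\Longrightarrow\quad T\ge c\min(S,m)>t(\tilde\lambda).
\end{equation}
Suppose now that $S<C_1\sqrt\ell$. Then
\[
\sqrt V=\sigma+O(1/\ell),\qquad T=(S+Z)/\sigma+o(1),\qquad S\ge\sqrt{2\log n}+x-o(1).
\]
If $\tilde\lambda=\pi$, then $T>\ell^{1/4}$ with probability tending to one. Otherwise $\tilde\lambda\le\pi-d_n$, and acceptance requires both $V\le1+1/\ell$ and $T\le\sqrt{2\log n}+o(1)$. The first inequality forces $\sigma\le1+C/\ell$. The second then gives $Z/\sigma\le-x+o(1)$. By Lemma \ref{noise}(i), this has probability $\Phi(-x)+o(1)$, uniformly in $P$.

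\emph{Step 2: least favorable series.} Write $L=L_\rho$. Because $s>1/2$,
\begin{equation}\label{small}
\rho\sqrt L+n\rho^3+L^{3/2}/n\le n^{-c}.
\end{equation}
Let $L'=(1-1/\ell)L$. For $\tau\ge1$, let $\theta_\tau^2$ be proportional to $(1-(\tau/L')^{2s})_+$, with $\theta_\tau\ge0$ and $2\sum\theta_\tau^2=\rho^2$. Let $k$ range over the pairs $(\tau,1),(\tau,2)$ with $1\le\tau\le L$. Put $\beta_k=\sqrt n\,\theta_\tau$ and $u=(\frac12\sum_k\beta_k^4)^{1/2}$. Comparing sums with the integrals (\ref{ints}) gives
\[
2\sum_\tau\tau^{2s}\theta_\tau^2\le R^2,\qquad u=\sqrt{2\log n}+x+o(1),\qquad\max_k\beta_k^2\le Cu/\sqrt L .
\]

Let $\mathcal F$ be the set of multiples of $2\pi/n$ in $[\pi/4,3\pi/4]$. For $\lambda\in\mathcal F$ and signs $\kappa_k=\pm1$, let $A=A(\lambda,\kappa)$ be the symmetric matrix on $\Z$ with zero diagonal and
\[
A(t,t+\tau)=\sqrt2\,\theta_\tau(\kappa_{\tau,1}\cos\lambda t+\kappa_{\tau,2}\sin\lambda t)=2\Re(\alpha_\tau\e^{\im\lambda t}),\qquad\tau\ge1.
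\]
Here $\alpha_\tau=\theta_\tau(\kappa_{\tau,1}-\im\kappa_{\tau,2})/\sqrt2$. The matrix $A$ is a sum of four products of a diagonal unitary matrix and a Toeplitz matrix. Hence
\[
\|A\|\le4\sup_\nu\Bigl|\sum_\tau\alpha_\tau\e^{\im\tau\nu}\Bigr|\le C\rho\sqrt L\to0 .
\]
Let $P_A$ be the centered Gaussian law with covariance $I+A$. Its lines are $0$ and $\pm\lambda$, and $2\pi g_0=1$. Thus $\|c_\lambda\|=\rho$ and $c_\lambda\in W(s,R)$. Also $\theta_\tau\le CL^{-s-1/2}=o(L^{-1-\eta})$, so (A2) holds. Therefore $P_A\in\mathcal H_1(\rho)$, while white noise $P_0$ belongs to $\mathcal H_0$.

Draw the signs independently and uniformly. Call $\kappa$ \emph{good} if the supremum above is at most $\rho\ell$. This has probability tending to one, by Hoeffding's inequality on a grid and Bernstein's inequality for trigonometric polynomials. From now on $A=A(\lambda,\kappa)$ and $A'=A(\lambda',\kappa')$, where $\lambda\ne\lambda'$ and $\kappa,\kappa'$ are good. Matrices are restricted to $\{1,\dots,n\}$. All estimates are uniform in these choices.

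\emph{Step 3: likelihood ratios.} Put
\[
y_{\tau,1}(\lambda)+\im y_{\tau,2}(\lambda)=\sqrt{2/n}\sum_{t=1}^{n-\tau}X_tX_{t+\tau}\e^{\im\lambda t},\qquad
e_A=\exp\sum_k\bigl(\beta_k\kappa_ky_k(\lambda)-\beta_k^2/2\bigr).
\]
Note that $\sum_k\beta_k\kappa_ky_k(\lambda)=X^{\mathrm T}AX/2$. The frequencies $2\lambda$, $2\lambda'$ and $\lambda\pm\lambda'$ are multiples of $2\pi/n$ that are non-zero modulo $2\pi$. For any such $\nu$,
\begin{equation}\label{orth}
\Bigl|\sum_{t=1}^{n-\tau}\e^{\im\nu t}\Bigr|\le\tau\le L .
\end{equation}
It follows that $\tr A^2=2\sum_k\beta_k^2+O(L\rho^2)$ and $\tr AA'=O(L\rho^2)$.

Let $D$ be $A$ or $A+A'$. Then $\tr D=0$ and $\|D\|\le8\rho\ell$. By (\ref{small}), $n\|D\|^3\to0$. So the density of $\mathcal N(0,(I-D)^{-1})$ with respect to $P_0$ is
\[
\det(I-D)^{1/2}\e^{X^{\mathrm T}DX/2}=\exp\bigl(X^{\mathrm T}DX/2-\tr D^2/4+o(1)\bigr),
\]
with a non-random $o(1)$. This law is within $o(1)$ of $P_D$ in total variation, because $\|(I-D)^{-1}-(I+D)\|_F^2\le Cn\|D\|^4\to0$. Hence, uniformly over statistics $0\le\psi\le1$,
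\begin{equation}\label{tilt}
E_0[e_A\psi]=E_A\psi+o(1),\qquad E_0[e_Ae_{A'}\psi]=E_{A+A'}\psi+o(1).
\end{equation}

\emph{Step 4: a joint limit law.} The average of $e_A$ over all signs is
\[
\Pi_\lambda=\prod_k\cosh(\beta_ky_k(\lambda))\,\e^{-\beta_k^2/2}.
\]
Let $\Omega_\lambda=\{\Pi_\lambda\le n/\ell\}$. We claim that
\begin{equation}\label{claim}
P_A(\Omega_\lambda)\to\Phi(-x),\qquad P_{A+A'}(\Omega_\lambda\cap\Omega_{\lambda'})\to\Phi(-x)^2 .
\end{equation}
We work under $P_{A+A'}$, which belongs to $\mathcal P$. The same calculation with $A'=0$ gives the first limit.

By (\ref{orth}), $Ey_k(\lambda)=\beta_k\kappa_k(1+O(L/n))$, and likewise at $\lambda'$. Under $P_0$, the covariance matrix of the vector $(y(\lambda),y(\lambda'))$ is block diagonal in $\tau$, with $4\times4$ blocks $I+O(L/n)$. By (\ref{sandwich}), under $P_{A+A'}$ this matrix is $I+\Delta$ with $\|\Delta\|\le C(L/n+\rho\ell)$. By (\ref{small}), $\sqrt L\|\Delta\|\le n^{-c}$.

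For all real $z$ we have $\log\cosh z=z^2/2-z^4/12+O(z^6)$. Thus, with $y_k=y_k(\lambda)$,
\[
\log\Pi_\lambda=\frac12\sum_k\beta_k^2(y_k^2-1)-\frac1{12}\sum_k\beta_k^4y_k^4+O\Bigl(\sum_k\beta_k^6y_k^6\Bigr).
\]
By Lemma \ref{diagram}(i), the joint cumulants of the $y_k$ of any fixed order above two are $O(n^{-1/2})$. So for $k\ne k'$ the moments of $(y_k,y_{k'})$ up to order eight are within $O(n^{-c})$ of those of two independent standard normal variables. Chebyshev's inequality gives $\frac1{12}\sum\beta_k^4y_k^4=u^2/2+o_P(1)$. The last term is $o_P(1)$, since $\sum\beta_k^6\to0$.

Put $z_k=y_k-Ey_k$. The first term equals
\[
\frac12\sum\beta_k^2(Ey_k)^2+\sum\beta_k^2z_kEy_k+\frac12\sum\beta_k^2(Ez_k^2-1)+uZ_\lambda,
\]
where $Z_\lambda=(2u)^{-1}\sum\beta_k^2(z_k^2-Ez_k^2)$. The first sum is $u^2+o(1)$. The second has variance $O(\sum\beta_k^6)=o(1)$. The third is $O(u\sqrt L\|\Delta\|)=o(1)$. Therefore
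\[
\log\Pi_\lambda=u^2/2+uZ_\lambda+o_P(1),
\]
and likewise at $\lambda'$.

Since $\beta_k^2/u\le C/\sqrt L$, the variable $Z_\lambda$ is a bounded combination of two centered lag products. By Lemma \ref{diagram}(iii), the joint cumulants of $(Z_\lambda,Z_{\lambda'})$ of order above two tend to zero. By the same lemma, for $\lambda_1,\lambda_2\in\{\lambda,\lambda'\}$,
\[
\cov(Z_{\lambda_1},Z_{\lambda_2})=\frac1{2u^2}\sum_{k,k'}\beta_k^2\beta_{k'}^2\cov(y_k(\lambda_1),y_{k'}(\lambda_2))^2+o(1).
\]
This tends to $\mathbf 1\{\lambda_1=\lambda_2\}$, because $u^{-1}\max_k\beta_k^2\,\|\Delta\|_F\le C\|\Delta\|\to0$. So $(Z_\lambda,Z_{\lambda'})$ converges in law to $\mathcal N(0,I_2)$. Finally, $(\log(n/\ell)-u^2/2)/u\to-x$. This proves (\ref{claim}).

\emph{Step 5: the truncated second moment.} Let $E_\kappa$ denote the average over signs, and put
\[
\mathcal L_\lambda=\mathbf 1_{\Omega_\lambda}E_\kappa\bigl[\mathbf 1\{\kappa\text{ good}\}e_{A(\lambda,\kappa)}\bigr],\qquad\mathcal L=|\mathcal F|^{-1}\sum_{\lambda\in\mathcal F}\mathcal L_\lambda .
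\]
By (\ref{tilt}) and (\ref{claim}), $E_0\mathcal L_\lambda\to\Phi(-x)$ and $E_0\mathcal L_\lambda\mathcal L_{\lambda'}\to\Phi(-x)^2$, uniformly in $\lambda\ne\lambda'$. Also $0\le\mathcal L_\lambda\le n/\ell$ and $|\mathcal F|\asymp n$, so the diagonal terms contribute $O(1/\ell)$ to $E_0\mathcal L^2$. Hence $\mathcal L\to\Phi(-x)$ in $L^2(P_0)$. For any test $\psi$, (\ref{tilt}) now gives
\begin{align*}
\mathcal R_n(\psi,\rho)&\ge E_0\psi+E_0[(1-\psi)\mathcal L]-o(1)\\
&=E_0\psi+\Phi(-x)E_0(1-\psi)-o(1)\ge\Phi(-x)-o(1),
\end{align*}
where the error terms do not depend on $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recover}]
Part (i) follows from Lemma \ref{signal} with $x=0$ and from (\ref{big}). The first statement in (ii) follows from (i), applied to the Sobolev ball in Lemma \ref{filter}.

For the refinement take $w=w^0$, so that $L\to\infty$ and $L\le\sqrt n$. For $|x|\le2d_n$, write the vector $\xi_j$ at frequency $\lambda+x$ as
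\[
N^{-1/2}\hat\varphi_j(-x)\,a+\varrho_j(x),\qquad a=a_\lambda^{\hat h}.
\]
W.o.p., every coordinate of $\varrho_j(x)$ is $\preceq1$ and has derivative $\preceq n$, for all resolved $\lambda$ and all such $x$. For the contribution of the other lines, this follows from (\ref{leak}), (\ref{meanxi}) and resolution. Each noise coordinate $\zeta_j^{rr'}(\tau)$ is a trigonometric polynomial of degree at most $n$ in the frequency. It is $\preceq1$ at the multiples of $\pi/(n\ell)$, by Lemma \ref{diagram}(i) and (\ref{crude}). Bernstein's inequality extends this bound to all frequencies and bounds the derivative.

By (A2) and (\ref{ag}), $\|a\|_1\le C$. By Lemma \ref{filter}, $\|a-c_\lambda\|\to0$ and the $\ell^2$ tails of $c_\lambda$ are uniformly small. Since $\|c_\lambda\|\ge\rho_0$ and $w_\tau\ge1-\tau/L$, we get $\langle a,a\rangle\ge cL^{-1/2}$. Expanding the inner products gives
\[
2\sqrt M\,U(\lambda+x,w^0)=\langle a,a\rangle F(x)+L^{-1/2}r(x),
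\]
where $r(x)\preceq n^{1/2}$, $r'(x)\preceq n^{3/2}$, and
\[
F(x)=N^{-1}|\hat\varphi_1(x)|^2\Bigl(\Bigl|\sum_{j=1}^m\e^{\im jbx}\Bigr|^2-m\Bigr),\qquad F(0)\asymp nm .
\]
For $|x|\le\pi/b$ we have $|\sum_j\e^{\im jbx}|^2\le m^2(1-c\min(1,n^2x^2))$. For $\pi/b\le|x|\le2d_n$, summation by parts gives $|\hat\varphi_1(x)|\le2/|1-\e^{\im x}|\le0.7\,\hat\varphi_1(0)$. In both cases $F(0)-F(x)\ge cn\min(1,n^2x^2)$.

The point $\lambda$ lies in the interval over which we maximize. So for $x=\hat\lambda-\lambda$,
\[
n\min(1,n^2x^2)\le C|r(x)-r(0)|\preceq n^{1/2}\min(1,n|x|).
\]
This gives $n|x|\preceq n^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mean}]
The lower bound holds because $\mu=0$ is allowed. For the other claims, let $D_X$ and $D_\mu$ be the discrete Fourier transforms of $\chi X$ and $\chi\mu$. By (A2) and (A3), Lemma \ref{cumlem} applies to $n^{-1/2}\sum_{t=1}^np_tX_{t+r}$ whenever $|p_t|\le1$. So w.o.p. $|D_X|\le\ell\sqrt n/2$ at all frequencies $2\pi k/n$. With Bernstein's inequality, we also get w.o.p.
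\begin{equation}\label{lin}
\sup_\nu\Bigl|\sum_t\varphi_j(t)X_{t+r}\e^{\im\nu t}\Bigr|\preceq\sqrt n\qquad\text{for all }j\text{ and }|r|\le n .
\end{equation}

As in (\ref{leak}), $|D_\mu|\le1/n$ except at the $O(\ell^6)$ frequencies within $d_n$ of some $\omega_k$. Only these exceptional values can be replaced by zero. Whether or not such a value is replaced, the result differs from $D_X$ by at most $2\ell\sqrt n$. The procedures use only times at which $\chi=1$. At these times, therefore,
\[
\check X_t=X_t+\sum_\nu\beta_\nu\e^{\im\nu t},\qquad\sum_\nu|\beta_\nu|\preceq n^{-1/2}.
\]

Since $\max_{t\le n}|X_t|\preceq1$ w.o.p., each $\hat a(\tau)$ changes by $\preceq n^{-1/2}$. So Lemma \ref{filter} holds for the new filter. By (\ref{lin}), each coordinate of each $\xi_j^{rr'}$ changes by $\preceq n^{-1/2}$, uniformly in the frequency. By (\ref{crude}) and (\ref{meansize}), $\|\xi_j^{rr'}\|\preceq\sqrt L(1+\vartheta)$ w.o.p. For a given filter of bounded $\ell^1$ norm, $H_{jk}$ thus changes by $\preceq(L/n)^{1/2}(1+\vartheta)$, and Lemma \ref{decomp} remains true. In the refinement, the change of $\xi_j$ is a trigonometric polynomial of degree at most $n$ in the frequency, so it can be absorbed in $\varrho_j(x)$. The remaining arguments are unchanged.
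\end{proof}

\end{document}
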